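\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Dynamical equations for even-order structure functions, and lower
bounds on the pressure in three-dimensional turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atmospheric measurements [S. Kurien and K. R. Sreenivasan, Phys. Rev. E
{\bf 64}, 056302 (2001)] show that the equations for even-order structure
functions balance to about 10\% when pressure is omitted. It has not been known
whether the remainder can vanish at infinite Reynolds number. We derive from the
Navier-Stokes equations, without closure, two inequalities that bound it from
below. By the first, if the energy flux has a slowly varying part of the
dimensionally expected size, the fourth-order pressure terms exceed a fixed
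fraction of the balance, uniformly in the Reynolds number. Kolmogorov scaling of
the velocity therefore implies the Obukhov-Batchelor law for the pressure as a
two-sided bound. Given refined similarity, the lower bound survives weak
intermittency. The second inequality allows any degree of intermittency. It
shows that a locally isotropic flux can have spatial fluctuations of order one
only if the pressure, or the imbalance of the sixth-order equations, is of order
one. The numerical values of the bounds are not determined.
\end{abstract}
\maketitle

\section{Introduction}
Pressure drops out of Kolmogorov's equation for the third-order structure
function \cite{k41}. It is present in all the equations of higher order, which
were derived by Yakhot \cite{yakhot} and Hill \cite{hill}, and any theory built
on those equations must decide how large it is.

Kurien and Sreenivasan \cite{ks} tested the five equations of orders four and
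six and found that they balance to about 10\% without pressure. They raised the
possibility that pressure acts only outside the inertial range, whose dynamics
would then resemble that of the Burgers equation. They also noted the limits of
this analogy, and estimated the pressure terms from Yakhot's mean field model.
Simulations by Gotoh and Nakano \cite{gn} gave pressure terms that are
appreciable in the longitudinal equations and smaller in the others (see also
\cite{hb}). Iyer, Sreenivasan and Yeung \cite{isy} later observed that the
longitudinal fourth-order term may decrease, very slowly, as the Reynolds number
grows. The data thus leave the asymptotic question undecided.

So does the theory. Recent treatments of the equations still model the pressure
\cite{sy,warnecke}. The exact relation of Hill and Wilczak \cite{hw} expresses
pressure fluctuations as a combination of fourth-order structure functions, but
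allows that combination to cancel. The rigorous inertial-range estimates known
to us are upper bounds: the pressure is twice as regular as the velocity
\cite{cdr,ddii}. There can be no purely kinematic lower bound, because a
parallel shear flow has no pressure however rough its profile. A lower bound has
to use the cascade.

Our purpose is to obtain such bounds from the Navier-Stokes (NS) equations. We
show first that a cascade with negligible pressure must be intermittent. This
gives one exact form to Kraichnan's idea that pressure limits intermittency
\cite{kraichnan}. We then show that negligible pressure, together with balance
at sixth order, forbids spatial intermittency of a locally isotropic flux.

Section II recalls the equations and states the results. Section III identifies
what the imbalance of the equations measures. The two inequalities are proved in
Secs.~IV and V. Section VI applies them to the usual scaling laws, and Sec.~VII
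says what remains open.

\section{Theoretical background}
\subsection{The equations and their imbalance}
Let $u$ be a smooth, statistically stationary and homogeneous solution of
\begin{equation}
\partial_tu+u\cdot\nabla u=-\nabla p+\nu\nabla^2u+f,\qquad
\nabla\cdot u=\nabla\cdot f=0,
\end{equation}
in a periodic box of any size. Isotropy is not assumed. We write
$\|X\|_q=\av{|X|^q}^{1/q}$. A field is called \emph{admissible} if it is carried
along with $u$ under shifts in space and time, is locally Lipschitz, and has,
with its first derivatives, finite moments of all orders. Its derivatives then
have zero mean. As is usual in deriving structure function equations, we take
$u$, $p$, $f$ and their derivatives to be admissible. The sizes of these moments
do not enter our constants.

Let $S_{m,n}(r)$ be the moment of $m$ longitudinal and $n$ transverse
increments, averaged over orientations. For even $m\ge2$ and even $n$ put
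\begin{equation}
T_{m,n}=\frac{\partial S_{m,n}}{\partial r}+\frac{n+2}{r}S_{m,n}
-\frac{(m-1)(n+2)}{(n+1)r}S_{m-2,n+2}.
\end{equation}
These are the independent components of the divergence of the averaged structure
function tensor of order $N=m+n$. The NS equations equate them to sums of
pressure, viscous and forcing terms \cite{yakhot,hill,gn}. The approximations
tested in \cite{ks} are $T_{m,n}\approx0$ for $N=4$ and $6$. We measure the
relative imbalance at scale $\ell$ by
\begin{equation}
\delta_N(\ell)=\frac{1}{\ell^2U_N(\ell)^N}\int_0^\ell\sum_{m+n=N}|T_{m,n}|\,r^2dr,
\qquad U_N(\ell)=\sup_{|r|\le\ell}\|u(x+r)-u(x)\|_N .
\end{equation}
We also need
\begin{equation}
V(\ell)=\sup_{R\ge\ell}\,(\ell/R)^{1/3}U_4(R).
\end{equation}
This is comparable to $U_4(\ell)$ when $U_4^4$ scales with an exponent
$\zeta_4\le4/3$.

\subsection{The filtered equations}
Fix a smooth radial filter $g\ge0$ of unit integral, supported in $|y|<1/2$. Put
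$g_\ell(y)=\ell^{-3}g(y/\ell)$ and $X_\ell=g_\ell*X$. With $v=u_\ell$ and
$D=\partial_t+v\cdot\nabla$, we have
\begin{equation}
Dv=F-\nabla\cdot\tau,\qquad F=-\nabla p_\ell+\nu\nabla^2v+f_\ell,\qquad
\tau_{ij}=(u_iu_j)_\ell-v_iv_j. \label{filtered}
\end{equation}
The flux tensor, whose trace is the local energy flux through $\ell$, is
\begin{equation}
\Pi_{ij}=-\tfrac12(\tau_{ik}\partial_kv_j+\tau_{jk}\partial_kv_i).
\end{equation}
Writing these fields as integrals of increments gives the standard estimates
\cite{cet,ddii}
\begin{equation}
\|u-v\|_N\le U_N,\quad \|\nabla^{j+1}v\|_N\le \frac{CU_N}{\ell^{j+1}},\quad
\|\nabla^j\tau\|_{N/2}\le \frac{CU_N^2}{\ell^j},\quad
\|\Pi\|_{N/3}\le \frac{CU_N^3}{\ell} \label{cet}
\end{equation}
for $j\ge0$. The constants $C$ and $c$ are positive and never depend on the flow
or on the scale.

\subsection{Statement of the results}
\textbf{Theorem 1.} \emph{For every $\kappa>0$ there are $\gamma>0$ and
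$\Lambda\ge1$, depending only on $\kappa$ and $g$, with the following property.
Let $V=V(\ell)>0$, and let $\ell$ be inertial in the sense that
\begin{equation}
\frac{\nu}{V\ell}+\frac{\ell^2\|\nabla f\|_2}{V^2}\le\gamma. \label{inertial}
\end{equation}
Suppose that some admissible scalar $\chi$ satisfies
\begin{equation}
\|\chi\|_4\le1,\qquad
\Lambda\ell\|\nabla\chi\|_4+\Lambda^{2/3}\frac{\ell}{V}\|D\chi\|_2\le1,\qquad
|\av{\chi\tr\Pi}|\ge\kappa\frac{V^3}{\ell}. \label{flux}
\end{equation}
Then $\|\nabla^2p_\ell\|_2\ge\gamma V^2/\ell^2$ and $\delta_4(\ell)\ge\gamma$.
The latter bound also holds when $T_{4,0}$ and $T_{2,2}$ are replaced by their
pressure parts alone.}

For $\chi=1$, condition (\ref{flux}) concerns only the mean flux. Other weights
are useful when the flux is concentrated in a small part of the fluid.

\textbf{Theorem 2.} \emph{Let $\ell<R$ and $U=U_6(R)>0$, let $F$ and $\Pi$ be
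formed at scale $\ell$, and put
\begin{equation}
\theta=\delta_6(R)+\frac{R^2\|\nabla F\|_3}{U^2}+\frac{U_6(\ell)}{U}.
\end{equation}
Every admissible scalar $\chi$ with
$\|\chi\|_2+(R/U)\|(\partial_t+u_R\cdot\nabla)\chi\|_{3/2}\le1$ satisfies}
\begin{equation}
|\av{\chi\,\partial_i\partial_j(g_R*\Pi_{ij})}|\le
C(\theta^{1/2}+\theta)\frac{U^3}{R^3}. \label{thm2}
\end{equation}

\section{The meaning of the imbalance}
At a fixed time, displace each fluid particle by $su(x)$, as in the Zel'dovich
approximation \cite{zeldovich}. The filtered density of the displaced particles
is $\rho(y,s)=\int g_R(y-x-su(x))\,dx$. Its mean is one. With $w=u(x+r)-u(x)$
and $\Gamma=g_R*g_R$, we have $\av{\rho^2}=\int\av{\Gamma(r+sw)}\,dr$. The
coefficient of $s^N$ in $\av{(\rho-1)^2}$ is therefore
\begin{equation}
P_N=\frac1{N!}\int\av{w_{i_1}\cdots w_{i_N}}\,
\partial_{i_1}\cdots\partial_{i_N}\Gamma\,dr .
\end{equation}
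The kernel $\Gamma$ is radial and supported in $|r|<R$, so only the orientation
average enters. For even $N$, one integration by parts gives
\begin{equation}
|P_N|\le C\delta_N(R)\,U_N(R)^N/R^N. \label{PN}
\end{equation}

We now compute $P_N$ in a locally moving frame. Put $a(y)=u(x+y)-u_R(x)$. Then
$\rho(x+su_R(x),s)=\int g_R(y+sa)\,dy$ has the Taylor coefficients
\begin{equation}
A_j=\frac1{j!}\int a_{i_1}\cdots a_{i_j}\,\partial_{i_1}\cdots\partial_{i_j}g_R\,dy,
\qquad \|A_j\|_{N/j}\le C\Big(\frac{U_N}{R}\Big)^j\quad(j\le N). \label{Aj}
\end{equation}
Incompressibility gives $A_1=0$, and the Poisson equation for the pressure gives
$A_2=-\frac12\nabla^2p_R$. In each realization, $x\mapsto x+su_R(x)$ is a change
of variables in the box for small $s$. Its Jacobian is
$1-\frac12s^2\tr[(\nabla u_R)^2]+O(s^3)$. We make this change in the box
integral of $(\rho-1)^2$, compare powers of $s$, and average. The result is
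\begin{equation}
P_4=\av{A_2^2},\qquad
P_6=\av{A_3^2+2A_2A_4-\tfrac12A_2^2\tr[(\nabla u_R)^2]}.
\end{equation}
The first identity is a filtered form of the Hill-Wilczak relation \cite{hw}.
From (\ref{PN}), (\ref{Aj}) and H\"older's inequality we obtain
\begin{align}
\|\nabla^2p_R\|_2^2&\le C\delta_4U_4^4/R^4, \label{four}\\
\|A_3\|_2^2&\le C\delta_6U_6^6/R^6+C\|A_2\|_3\,U_6^4/R^4. \label{six}
\end{align}

Only pressure contributes to $P_4$. Indeed, stationarity of $\av{w_iw_jw_k}$
equates $\partial_l\av{w_iw_jw_kw_l}$ to
$\av{w_iw_j[h_k(x+r)-h_k(x)]}$ plus its two cyclic permutations, where
$h=-\nabla p+\nu\nabla^2u+f$. The coefficient $P_4$ depends only on the triple
divergence of this tensor. For the solenoidal part of $h$, every $r$-dependent
term has a single solenoidal factor at one of the two points, and so has zero
triple divergence. Hence (\ref{four}) also holds with $\delta_4$ formed from the
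pressure terms alone.

\section{A mean field for the energy flux}
\subsection{General remarks}
A mean field theory replaces a fluctuating quantity by a slowly varying one. We
shall prove that, on at least one scale of a long enough range, the flux can be
so replaced. If the pressure is negligible, the distribution of increments then
obeys a closed equation. We begin by showing that this equation admits no flux.

The equation is that of Obukhov's model of diffusion in velocity space
\cite{obukhov59}. That such models need a drift in order to respect
incompressibility is familiar from Thomson's work on pair dispersion
\cite{thomson}. We require an exact statement which allows the diffusion matrix
to be degenerate or indefinite. Pressure acting below the scale $\ell$ could
make it so.

\subsection{The equation without pressure}
\textbf{Lemma.} \emph{Let $W(r)$ be a mean-square continuous random vector field
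on $\mathbb R^3$ with homogeneous increments, $W(0)=0$ and
$\av{|W(r)|^2}=O(|r|^{3/4})$ at large $r$. Let $E$ be a constant symmetric
matrix. If
\begin{equation}
\int\av{(W\cdot\nabla_r\Phi-E:\nabla_W\nabla_W\Phi)(r,W(r))}\,dr=0 \label{closed}
\end{equation}
for all smooth compactly supported $\Phi(r,W)$, then $E=0$.}

\emph{Proof.} The generating function $Z(r,\xi)=\av{e^{i\xi\cdot W(r)}}$ is
continuous and positive definite in $r$. By Bochner's theorem,
$Z=\int e^{ik\cdot r}G_\xi(dk)$ for a probability measure $G_\xi$. Equation
(\ref{closed}) extends by density to Schwartz functions. Its Fourier transform
is
\begin{equation}
\int(k\cdot\nabla_\xi\beta+\xi\cdot E\xi\,\beta)\,G_\xi(dk)\,d\xi=0 \label{fourier}
\end{equation}
for smooth compactly supported $\beta(k,\xi)$. Define
\begin{equation}
\beta_s=\beta(k,\xi+sk)\,e^{\Theta_s},\qquad
\Theta_s=s\,\xi\cdot E\xi+s^2\,k\cdot E\xi+\tfrac13s^3\,k\cdot Ek .
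\end{equation}
Then $\partial_s\beta_s=k\cdot\nabla_\xi\beta_s+\xi\cdot E\xi\,\beta_s$, so by
(\ref{fourier}) the integral of $\beta_s$ is independent of $s$.

Given $s$ and $B>0$, choose $0\le\beta\le1$ equal to one for $|k|\le B$,
$|\xi|\le B(1+|s|)$, and zero for $|\xi|\ge2B(1+|s|)$. Since each $G_\xi$ has
mass one,
\begin{equation}
\int_{|k|,|\xi|\le B}e^{\Theta_s}\,G_\xi(dk)\,d\xi\le CB^3(1+|s|)^3 .
\end{equation}
Thus $\int e^{\Theta_s}(1+|s|)^{-5}ds$ is finite almost everywhere for the
measure $G_\xi(dk)\,d\xi$, and there the polynomial $\Theta_s$ is bounded above
on the real line.

Suppose that $E\ne0$. Then $\xi\cdot E\xi\ne0$ for almost every $\xi$, and
boundedness from above requires $k\cdot Ek=0$ and $k\cdot E\xi<0$. We may
therefore fix $\xi$ so that, for almost every $z>0$, the measure $G_{z\xi}$ is
carried by the open half-space $k\cdot E\xi<0$.

Put $X(t)=\xi\cdot W(tE\xi)$. Its mean is additive and sublinear in $t$, hence
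zero. Contour integration gives $\int e^{-i\omega t}(t-i)^{-2}dt=0$ for
$\omega\ge0$. For almost every $z>0$, then,
\begin{equation}
\int\frac{1-\av{e^{izX(t)}}}{(t-i)^2}\,dt=0 .
\end{equation}
The numerator is bounded by $z^2\av{X^2}/2$. Dividing by $z^2$ and using
dominated convergence as $z\to0$, we find $\int\av{X^2}(t-i)^{-2}dt=0$.

A process with stationary increments and subquadratic variance has a
representation $\av{X^2}=\int_{\omega>0}(1-\cos\omega t)\,\sigma(d\omega)$ with
$\sigma\ge0$ \cite{my}. Since
\begin{equation}
\int\frac{1-\cos\omega t}{(t-i)^2}\,dt=\pi\omega e^{-\omega}>0,
\end{equation}
we have $\sigma=0$ and $X=0$. But then $Z(tE\xi,z\xi)=1$ for all $t$, and
$G_{z\xi}$ is carried by the plane $k\cdot E\xi=0$. This contradiction proves
the lemma.

\subsection{Construction of the mean field}
We claim that, for suitable $\Lambda$ and $\gamma_0>0$ depending on $\kappa$,
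condition (\ref{flux}) implies
\begin{equation}
\|\nabla F\|_2\ge\gamma_0V^2/\ell^2. \label{claim}
\end{equation}
Suppose not. Then for each integer $M\ge2$ there is a flow that satisfies
(\ref{flux}) with $\Lambda=M^{2M}$ and has
$\|\nabla F\|_2<\Lambda^{-2}V^2/\ell^2$. Choose units in which $\ell=V=1$, so
that $\|\Pi\|_{4/3}\le C$.

The scale of the mean field is selected by an energy-increment argument, of the
kind used for weak regularity lemmas in combinatorics \cite{fk}. For admissible
symmetric matrix fields $\phi$, with $|\phi|^2=\phi:\phi$, define
\begin{equation}
[\phi]_b=b\|\nabla\phi\|_4+b^{2/3}\|D\phi\|_2,\qquad
J_b(\phi)=\av{\Pi:\phi}-\tfrac14\av{|\phi|^4}-[\phi]_b,\qquad
J^*_b=\sup_\phi J_b(\phi).
\end{equation}
The number $J^*_b$ lies between $0$ and $C$ and does not increase with $b$. It
falls by at most $C/M$ over one of the $M$ intervals $[M^{2j},M^{2j+2}]$,
$0\le j<M$. Write that interval as $[b/M,bM]$, so that $M\le b\le\Lambda$.

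Choose $\phi$ with $J_{bM}(\phi)\ge J^*_{bM}-1/M$. Since $J_{bM}(\phi)\ge-1$,
both $\|\phi\|_4$ and $[\phi]_{bM}$ are at most $C$. Moreover,
\begin{equation}
J_{b/M}(\phi)\ge J_{bM}(\phi)\ge J^*_{b/M}-C/M .
\end{equation}
Hence $J_{b/M}(\phi\pm M^{-1/2}\psi)\le J_{b/M}(\phi)+C/M$ for every admissible
symmetric $\psi$. We expand the quartic term and use
$[\psi]_{b/M}\le M^{-2/3}[\psi]_b$. This gives
\begin{equation}
|\av{(\Pi-|\phi|^2\phi):\psi}|\le M^{-2/3}[\psi]_b+CM^{-1/2}(1+\|\psi\|_4^4).
\label{meanfield}
\end{equation}
The mean field is $|\phi|^2\phi$. It is not small: taking
$\psi_{ij}=\chi\delta_{ij}$ and using (\ref{flux}), we find
$\|\phi\|_4^3\ge c\kappa$ for large $M$.

From now on we measure lengths in units of $b$, velocities in units of
$b^{1/3}$, and times in units of $b^{2/3}$. This leaves $\Pi$ unchanged, and we
keep $\phi$ unchanged also. The seminorm $[\,\cdot\,]_b$ becomes
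$[\,\cdot\,]_1$, and the filter scale becomes $\ell\le1/M$. For the rest of this
section, $w=v(x+r)-v(x)$. By (\ref{cet}) and the definition of $V$,
\begin{equation}
\|w\|_4\le C|r|^{1/3}\ \text{for all }r,\qquad
\|\Pi\|_{4/3}+\|\phi\|_4\le C,\qquad
\|\tau\|_2+\|\nabla F\|_2+[\phi]_1\le CM^{-2/3}. \label{sizes}
\end{equation}

\subsection{The two-point equation}
Fix a smooth compactly supported $\Phi$ and a smooth function $H$ of a matrix.
In this subsection, constants may depend on both. Set
\begin{equation}
\Psi(\phi,r,w)=|\phi|^3H(2\phi/|\phi|)\,\Phi(r,w/|\phi|),
\end{equation}
with $\Psi=0$ at $\phi=0$. Its derivatives of order $j\le3$ in $(\phi,w)$ are
bounded by $C|\phi|^{3-j}$. In particular, $\nabla_w\nabla_w\Psi$ is Lipschitz.

Let primes denote values at $x'=x+r$. Apply
$\partial_t+v\cdot\nabla_x+v'\cdot\nabla_{x'}$ to $\Psi(\phi(x),x'-x,v'-v)$,
average, and integrate over $r$. The result is zero. Substituting
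(\ref{filtered}), and integrating the two stress terms by parts, we obtain
\begin{multline}
\int\av{w\cdot\nabla_r\Psi-(\Pi+\Pi'):\nabla_w\nabla_w\Psi}\,dr
=-\int\big\langle\partial_\phi\Psi:D\phi+\nabla_w\Psi\cdot(F'-F)\\
+(\tau+\tau')_{jk}\,\partial_{r_k}\partial_{w_j}\Psi
-\tau_{jk}\,\partial_{w_j}\partial_\phi\Psi:\partial_k\phi\big\rangle\,dr .
\label{twopoint}
\end{multline}
The right side is $O(M^{-2/3})$, by (\ref{sizes}) and
$\|F'-F\|_2\le|r|\,\|\nabla F\|_2$.

To apply (\ref{meanfield}) on the left side, we first smooth the test field. Let
$\lambda=M^{-1/2}$ and $v_\lambda=g_\lambda*v$. Then
$\|v-v_\lambda\|_4\le C\lambda^{1/3}$,
$\|\nabla v_\lambda\|_4\le C\lambda^{-2/3}$, and
\begin{equation}
Dv_\lambda-g_\lambda*F=-g_\lambda*\nabla\cdot\tau+\int(w\cdot\nabla g_\lambda)\,w\,dr .
\end{equation}
The right side is $O(\lambda^{-1/3})$ in $L^2$. For
$w_\lambda=v_\lambda'-v_\lambda$ we have
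\begin{equation}
Dw_\lambda=(Dv_\lambda)'-Dv_\lambda-w\cdot(\nabla v_\lambda)',
\end{equation}
so $\|Dw_\lambda\|_2\le C\lambda^{-2/3}$ for $r$ in the support of $\Phi$. The
field $\psi=\int\nabla_w\nabla_w\Psi(\phi,r,w_\lambda)\,dr$ therefore has
$\|\psi\|_4\le C$ and $[\psi]_1\le CM^{1/3}$.

In the term of (\ref{twopoint}) containing $\Pi$, we now replace $w$ by
$w_\lambda$, replace $\Pi$ by $|\phi|^2\phi$ using (\ref{meanfield}), and
restore $w$. The total error is $O(\lambda^{1/3}+M^{-1/3})=O(M^{-1/6})$. In the
term containing $\Pi'$, we first replace $\phi$ by $\phi'$, at a cost
$O(M^{-2/3})$. We then repeat the argument with $x'$ as the base point, and
change $\phi'$ back to $\phi$. Altogether,
\begin{equation}
\int\av{w\cdot\nabla_r\Psi-2|\phi|^2\phi:\nabla_w\nabla_w\Psi}\,dr=O(M^{-1/6}).
\label{almost}
\end{equation}

\subsection{Passage to the limit}
Introduce a weighted average and normalized variables,
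\begin{equation}
\av{X}_*=\frac{\av{|\phi|^4X}}{\av{|\phi|^4}},\qquad
E=\frac{2\phi}{|\phi|},\qquad W(r)=\frac{w(r)}{|\phi|}.
\end{equation}
The denominator of the average is bounded below. Equation (\ref{almost}) thus
says that
\begin{equation}
\int\av{H(E)\,(W\cdot\nabla_r\Phi-E:\nabla_W\nabla_W\Phi)}_*\,dr\to0, \label{limit}
\end{equation}
and (\ref{sizes}) gives $\av{|W(r_1)-W(r_2)|^4}_*\le C_\kappa|r_1-r_2|^{4/3}$.

Along a subsequence of $M$, the joint laws of $E$ and of $W$ at points with
dyadic coordinates converge. The moment bound persists in the limit. It also
makes the Riemann sums for (\ref{limit}) converge uniformly in $M$. The left
side of (\ref{limit}) therefore vanishes for the limit law.

The limit field has homogeneous increments, jointly with $E$. To see this,
multiply a smooth compactly supported function of $E$ and of finitely many
normalized increments by $|\phi|^4$. The product has a $\phi$-derivative bounded
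by $C|\phi|^3$. Replacing $\phi(x)$ by $\phi(x+y)$ then changes its average by
$O(|y|M^{-2/3})$, and homogeneity of the original flow gives the assertion.

Finally, we condition on $E$. For each coordinate vector $e_i$, the sum
\begin{equation}
\sum_{j\in\mathbb Z}(1+j^2)^{-1}\,2^{-2j/3}\,\av{|W(2^je_i)|^2\mid E}_*
\end{equation}
has finite mean and so is finite almost surely. By binary expansion and the
triangle inequality, the conditional root mean square of $W(r)$ is at most
$C_E|r|^{1/3}(1+|\ln|r||)$. For almost every $E$, the conditioned field thus
extends to a mean-square continuous field with homogeneous increments and the
growth required in the lemma. Since $H$ is arbitrary, it satisfies
(\ref{closed}) for a countable dense set of $\Phi$, and hence for all $\Phi$.
The lemma gives $E=0$, whereas $|E|=2$. This proves (\ref{claim}).

We return to the original units. Since
$\|\nabla\nabla p_\ell\|_2=\|\nabla^2p_\ell\|_2$,
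\begin{equation}
\|\nabla^2p_\ell\|_2\ge\gamma_0V^2/\ell^2-C\nu V/\ell^3-\|\nabla f\|_2 .
\end{equation}
For small $\gamma$, condition (\ref{inertial}) makes the right side at least
$\gamma_0V^2/2\ell^2$. As $V\ge U_4(\ell)$, Eq.~(\ref{four}) gives
$\delta_4\ge c\gamma_0^2$, also for the pressure parts alone. Decreasing
$\gamma$ if necessary completes the proof of Theorem 1.

\section{The sixth-order equations and fluctuations of the flux}
We turn to Theorem 2. Let $\tilde A_j$ be defined by (\ref{Aj}) with
$a(y)=v(x+y)-u_R(x)$. By (\ref{cet}),
\begin{equation}
\|\tilde A_j-A_j\|_{6/j}\le CU_6(\ell)\,U^{j-1}/R^j\le C\theta\,(U/R)^j,\qquad j=2,3.
\end{equation}
The divergence of (\ref{filtered}) gives
$2\tilde A_2=g_R*(\nabla\cdot F-\partial_i\partial_j\tau_{ij})$. This bounds
$\tilde A_2$, and hence $A_2$. Equation (\ref{six}) then bounds $A_3$, and hence
$\tilde A_3$:
\begin{equation}
\|\tilde A_2\|_3\le C\theta\,\frac{U^2}{R^2},\qquad
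\|\tilde A_3\|_2\le C(\theta^{1/2}+\theta)\frac{U^3}{R^3}. \label{small}
\end{equation}

For a constant vector $v_0$ and $a=v-v_0$, Eq.~(\ref{filtered}) implies
\begin{equation}
(\partial_t+v_0\cdot\nabla)(a_ia_j)=
-\partial_k(a_ia_ja_k+a_i\tau_{jk}+a_j\tau_{ik})+a_iF_j+a_jF_i-2\Pi_{ij}.
\end{equation}
Evaluate this at $x+y$ and integrate against $\frac12\partial_i\partial_jg_R(y)$.
By incompressibility $\tilde A_2$ does not depend on $v_0$, so we may afterwards
set $v_0=u_R(x,t)$. We find
\begin{multline}
\partial_i\partial_j(g_R*\Pi_{ij})=-(\partial_t+u_R\cdot\nabla)\tilde A_2+3\tilde A_3
+\int a_i[F_j(x+y)-F_j(x)]\,\partial_i\partial_jg_R\,dy\\
+\int a_i\tau_{jk}(x+y)\,\partial_i\partial_j\partial_kg_R\,dy .
\end{multline}
The subtraction of $F_j(x)$ is allowed because
$\int a_i\partial_i\partial_jg_R\,dy=0$.

The two integrals are bounded in $L^2$ by $CU\|\nabla F\|_3/R$ and
$CU\,U_6(\ell)^2/R^3$, and so by $C\theta U^3/R^3$. Multiply by $\chi$ and
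average. The first term on the right becomes
$\av{\tilde A_2(\partial_t+u_R\cdot\nabla)\chi}$. H\"older's inequality and
(\ref{small}) now give (\ref{thm2}), and Theorem 2 is proved.

\section{Comparison with scaling laws and measurements}
The theorems themselves assume no scaling law. We now combine them with the
usual hypotheses, which we state but do not derive.

\subsection{Kolmogorov scaling}
Let $\varepsilon=\av{f\cdot u}$ be the mean dissipation rate, and suppose that
$U_4(r)\le K(\varepsilon r)^{1/3}$ for $r\ge\ell$. The filtered energy balance
is $\av{\tr\Pi}=\av{f_\ell\cdot v}-\nu\av{|\nabla v|^2}$. It gives
\begin{equation}
|\av{\tr\Pi}-\varepsilon|\le C\ell V\|\nabla f\|_2+C\nu V^2/\ell^2 .
\end{equation}
If (\ref{inertial}) holds with $\gamma$ small enough, then (\ref{flux}) holds
with $\chi=1$ and $\kappa=1/(2K^3)$. By (\ref{cet}) we also have
$V^3\ge c\varepsilon\ell$. Theorem 1 and (\ref{Aj}) yield
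\begin{equation}
c_K\,\varepsilon^{2/3}\ell^{-4/3}\le\|\nabla^2p_\ell\|_2\le
C_K\,\varepsilon^{2/3}\ell^{-4/3},\qquad \delta_4(\ell)\ge c_K .
\end{equation}
This is the $k^{-7/3}$ law of Obukhov and Batchelor \cite{obukhov49,batchelor},
in filtered form and at every such scale. It needs no hypothesis of Gaussianity
or of self-similarity for the pressure.

\subsection{Weak intermittency}
With anomalous scaling, $K$ diverges at small scales and the choice $\chi=1$
fails. Suppose instead that there is a constant $A\ge1$ such that, for inertial
scales $R\ge A\ell$,
\begin{equation}
U_4(R)\ge A^{-1}(R/\ell)^{\zeta_4/4}\,V(\ell),\qquad
\av{|\nabla u_R|\tr\Pi}\ge A^{-1}U_4(R)^4/R^2. \label{rsh}
\end{equation}
The first condition follows from power-law scaling. The second is refined
similarity \cite{k62}, written for the flux in the form of a bridge relation
\cite{lp}. Here we require of an inertial scale $R$ that $\nu\le RU_4(R)$ and
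$R^2\|\nabla f\|_2\le U_4(R)^2$.

Take $R=\Lambda\ell$ and $\chi=cR|\nabla u_R|/U_4(R)$. The gradient of the
equation filtered at $R$, together with (\ref{cet}) and (\ref{Aj}), gives
$\|D\nabla u_R\|_2\le CU_4(R)^2/R^2$. Since $U_4(R)\le\Lambda^{1/3}V$, the first
two conditions in (\ref{flux}) hold for a small $c$ independent of $\Lambda$. By
(\ref{rsh}),
\begin{equation}
\av{\chi\tr\Pi}\ge cA^{-4}\Lambda^{-\frac34(4/3-\zeta_4)}\,V^3/\ell .
\end{equation}
Put $\kappa=cA^{-4}/2$. Take $\gamma$ and $\Lambda$ from Theorem 1, increasing
$\Lambda$ if necessary so that $\Lambda\ge2A$, and define $\mu_0>0$ by
$\Lambda^{3\mu_0/4}=2$. If $\zeta_4\ge4/3-\mu_0$, then $\delta_4(\ell)\ge\gamma$
whenever $\ell$ obeys (\ref{inertial}) and $\Lambda\ell$ is inertial. This holds
however large the flatness becomes. Under (\ref{rsh}), therefore, the
fourth-order pressure terms can vanish asymptotically only if
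$\zeta_4<4/3-\mu_0(A)$.

\subsection{Intermittency of any strength}
Write $\Pi_{ij}=\frac13\delta_{ij}\tr\Pi+\Pi^\circ_{ij}$. Suppose that
$U_6(\ell)/U_6(R)\to0$ uniformly as $\ell/R\to0$. Suppose also that, for $\ell/R$
below a fixed value, some weight $\chi$ allowed in Theorem 2 satisfies
\begin{equation}
|\av{\chi\nabla^2(g_R*\tr\Pi)}|\ge\kappa\frac{U^3}{R^3},\qquad
|\av{\chi\,\partial_i\partial_j(g_R*\Pi^\circ_{ij})}|\le\frac\kappa6\frac{U^3}{R^3}.
\label{iso}
\end{equation}
A natural weight is a multiple of $(R|\nabla u_R|/U)^3$. The first condition
then says that the flux is larger inside an active eddy than around it, by the
amount that refined similarity predicts for a spatially intermittent cascade.
The second is a form of local isotropy \cite{bp}: the traceless part of the
small-scale flux must largely average out over the larger eddy.

Under (\ref{iso}), the left side of (\ref{thm2}) is at least $\kappa U^3/6R^3$,
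so $\theta$ is bounded below. Fix $\ell/R$ so small that $U_6(\ell)/U$ is less
than half of that bound. For the pressure part of $F$ we use the
Calder\'on-Zygmund inequality
$\|\nabla\nabla p_\ell\|_3\le C\|\nabla^2p_\ell\|_3$. Once $\nu/UR$ and
$R^2\|\nabla f\|_3/U^2$ are small enough, we obtain
\begin{equation}
\delta_6(R)+\frac{R^2\|\nabla^2p_\ell\|_3}{U_6(R)^2}\ge c, \label{either}
\end{equation}
uniformly in the scale and the Reynolds number. The pressure cannot be
negligible while the sixth-order equations balance.

This can be expressed through velocity statistics alone. By H\"older's
inequality, (\ref{four}) and (\ref{Aj}),
\begin{equation}
\|\nabla^2p_\ell\|_3^6\le\|\nabla^2p_\ell\|_2^2\,\|\nabla^2p_\ell\|_4^4
\le C\delta_4U_4^4U_8^8/\ell^{12},
\end{equation}
where the right side is evaluated at $\ell$. With a new constant, (\ref{either})
gives
\begin{equation}
\delta_6(R)+\frac{U_4(\ell)^4\,U_8(\ell)^8}{U_6(\ell)^{12}}\,\delta_4(\ell)\ge c.
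\label{five}
\end{equation}
The two imbalances are those of the five equations tested in \cite{ks}. For the
exponents tabulated there, $2\zeta_6-\zeta_4-\zeta_8$ is $0.08$ in simulations
and $0.11$ in experiment. If the sixth-order imbalance tends to zero, the
fourth-order one can then decrease no faster than about $(\ell/L)^{0.1}$, where
$L$ is the large scale.

\section{Concluding remarks}
The approximate balance found in \cite{ks} cannot become exact in any of the
three regimes of Sec.~VI. With Kolmogorov scaling, or with weak intermittency
and refined similarity, the fourth-order pressure terms remain a fixed fraction
of the balance. With spatial intermittency of any strength, under (\ref{iso}),
either the pressure or the sixth-order imbalance remains of order one. None of
these conclusions uses a model for pressure or dissipation, or the assumption
that dissipation drops out at even orders.

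The results have definite limits. The constants of Theorem 1 come from a
compactness argument. We therefore do not predict the measured figure of 10\%,
and cannot say whether the observed value $4/3-\zeta_4\approx0.06$ is below
$\mu_0$. For real turbulence the conclusion rests on (\ref{iso}), which is
unproved but can be tested in simulations. The bounds also apply to the
equations of a given order together, and do not say how the imbalance is shared
between the longitudinal and transverse ones. Whether a strongly intermittent
cascade can do without pressure, when nothing is required of its sixth-order
equations, remains open.

\end{document}
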